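\documentclass[reqno,11pt]{amsart}

\usepackage{hyperref}
\usepackage{a4wide,amsthm,amssymb,mathtools,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Curvature equations with two singular sources of large weight]{Existence of solutions to curvature equations with two singular sources of large weight on every flat torus}
\author{Claude}
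\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J75; Secondary 30F30; 34M35; 35J08.}
\keywords{Curvature equation; Flat torus; Critical parameter; Strebel differential.}

\begin{abstract}
We consider the curvature equation
\[
\Delta u+e^u=4\pi n(\delta_p+\delta_{-p})\quad\text{on }E_\tau=\C/(\Z+\Z\tau),\qquad n\in\mathbb N_+,
\]
whose total mass is critical for every $n$. When the two sources merge, there are tori on which it has no solution for any $n$. We show that two distinct sources behave in the opposite way. On every flat torus, and for every $p$ outside an explicit closed set of measure zero, the equation is solvable for all sufficiently large $n$. For almost every $p$ it has at least $(\ell-o(1))n$ scaling families of solutions, where $\ell>0$ is an edge length in the Strebel graph of $(E_\tau,p,-p)$. No symmetry of the torus is assumed. The solutions are glued from two hypergeometric pieces, and the prescribed conformal structure is reached by deforming the Strebel differential.
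\end{abstract}

\maketitle

\section{Introduction}

For $\tau$ in the upper half plane $\mathbb H$, put $\Lambda_\tau\coloneqq\Z+\Z\tau$ and $E_\tau\coloneqq\C/\Lambda_\tau$, and write $E_\tau[2]$ for the four points with $2z=0$. We denote by $\wp$ and $\zeta$ the Weierstrass functions of $\Lambda_\tau$, by $\eta_1,\eta_2$ the quasi-periods of $\zeta$, and by $G$ the Green function:
\[
-\Delta G=\delta_0-\frac1{|E_\tau|},\qquad\int_{E_\tau}G=0.
\]

The subject of this paper is the curvature equation
\begin{equation}\label{main}
\Delta u+e^u=4\pi n(\delta_p+\delta_{-p})\quad\text{on }E_\tau,\qquad n\in\mathbb N_+.
\end{equation}
It says that $\frac12e^u|dz|^2$ has curvature $1$ and, when $p\notin E_\tau[2]$, two cone points of angle $2\pi(n+1)$. It is also a singular mean field equation with mass $8\pi n$. At this mass the a priori bounds of \cite{BT} fail, so neither the existence theorem of \cite{BDM} nor the degree formula of \cite{CLdeg} applies. Indeed, solutions come in non-compact scaling families
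\begin{equation}\label{family}
u_\beta=\log\frac{8\beta^2|f'|^2}{(1+\beta^2|f|^2)^2},\qquad\beta>0,
\end{equation}
and each family has exactly one even member; see \cite{CLW,CS}. We write
\[
N_n=N_n(\tau,p)\coloneqq\text{the number of even solutions of \eqref{main}}.
\]
The basic question, which goes back to Lin and Wang \cite{LW}, is when $N_n>0$ and how large $N_n$ is.

If $p\in E_\tau[2]$, the two sources merge. Following \cite{LW,CLW,EMP}, Chen and Lin obtained the following result.

\begin{theoremA}[\cite{CL2020,CL2026}]\label{thmA}
Let $p\in E_\tau[2]$. Then $N_n\le n$ on every torus, and $N_n=0$ for all $n$ on every rectangular torus.
\end{theoremA}

Much less is known for $p\notin E_\tau[2]$. For $n=1$, Chen, Fu and Lin \cite{CFL1} proved that $N_1\le3$, and rectangular and rhombic tori were examined in \cite{CFL2,CFLS}. For $n=2$, Kuo \cite{Kuo} treated the case where $2p$ is a half period. Chen and Song then settled $n=2$ for rectangular tori and real $\wp(p)$. Their basic case is the following.

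\begin{theoremA}[\cite{CS}]\label{thmB}
Let $\tau\in i\R_{>0}$. There are $0<p_-<\frac16<p_+<\frac14$ such that, for $p\in(0,\frac14)$, one has $N_2=1$ if $p_-<p<p_+$ and $N_2=0$ otherwise.
\end{theoremA}

The proof of Theorem \ref{thmB} uses the reflections of the torus and explicit polynomials attached to the associated Lam\'e-type equation. The algebraic theory of such equations for general weights is developed in \cite{CWW,KL}. However, we know of no existence theorem that covers a generic pair $(\tau,p)$ for any $n\ge3$. Theorems \ref{thmA} and \ref{thmB} might suggest that non-existence remains common for all $n$. We prove that it does not.

To state the results, let $p\notin E_\tau[2]$ from now on, and let $\D$ be the unit disc. By Strebel's theorem \cite[Theorem 23.5]{Strebel}, there is a unique meromorphic quadratic differential $\varphi$ on $E_\tau$ with the following property. There are disjoint discs $U_\pm\ni\pm p$, whose union has full measure, and conformal maps $\xi_\pm:U_\pm\to\D$ with $\xi_\pm(\pm p)=0$, such that $\varphi=(d\xi_\pm/\xi_\pm)^2$ on $U_\pm$. The complement of $U_+\cup U_-$ is a finite graph, the Strebel graph. Measuring lengths by $|\varphi|^{1/2}$, we define
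\begin{equation}\label{ell}
\ell=\ell(\tau,p)\coloneqq\frac1{2\pi}\times\bigl(\text{total length of the edges having $U_+$ on both sides}\bigr).
\end{equation}

\begin{theorem}\label{thm1}
For every $\tau\in\mathbb H$ there is a closed set $\mathcal E_\tau\subset E_\tau$ of measure zero such that the following hold.
\begin{itemize}
\item[(1).] If $p\notin\mathcal E_\tau$, then $\ell(\tau,p)>0$ and $\liminf_{n\to\infty}N_n/n\ge\ell(\tau,p)/2$. In particular, \eqref{main} has solutions for all sufficiently large $n$.
\item[(2).] For almost every $p\in E_\tau$,
\[
\liminf_{n\to\infty}\frac{N_n(\tau,p)}{n}\ge\ell(\tau,p).
\]
\end{itemize}
\end{theorem}

The exceptional set is explicit. Consider the odd function
\[
\psi_0(z)\coloneqq2\pi\bigl(G(z-p)-G(z+p)\bigr).
\]
Its derivative $\partial_z\psi_0$ is an even elliptic function of order two, so $\psi_0$ has one pair of critical points $\pm q$. If $p=r+s\tau$ with $r,s\in\R$, the addition formula for $\zeta$ gives
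\[
\wp(q)=\wp(p)+\frac{\wp'(p)}{2(\zeta(p)-r\eta_1-s\eta_2)},
\]
which is Hitchin's formula as it appears in \cite{CFL1}. When $\psi_0(q)\ne0$, the zero set of $\psi_0$ consists of two parallel non-contractible curves (Lemma \ref{lem-psi0}). Let $Y:\C\to\R$ be the real linear function, unique up to sign, that maps $\Lambda_\tau$ onto $\Z$ and vanishes on the period represented by these curves. Define
\[
d=d(\tau,p)\in\mathbb N_+\cup\{\infty\}\quad\text{to be the order of }4Y(q)\text{ in }\R/\Z.
\]
Theorem \ref{thm1} follows from the next result, with $\mathcal E_\tau=E_\tau[2]\cup\{\psi_0(q)=0\}\cup\{d=1\}$.

\begin{theorem}\label{thm2}
Let $\tau\in\mathbb H$ and $p\notin E_\tau[2]$, and suppose that $\psi_0(q)\ne0$. Then $\ell>0$, and
\[
\liminf_{n\to\infty}\frac{N_n}{n}\ge\Bigl(1-\frac1d\Bigr)\ell,\qquad
\liminf_{n\to\infty}\frac{N_n+N_{n+1}}{n}\ge\ell.
\]
\end{theorem}

Thus, even when $d=1$, at least one of any two large consecutive weights is solvable. In the setting of \cite{CS} no exception occurs.

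\begin{corollary}\label{cor}
Let $\tau\in i\R_{>0}$, $p\notin E_\tau[2]$, $\wp(p)\in\R$ and $\wp'(2p)\ne0$. Then \eqref{main} has solutions for all sufficiently large $n$.
\end{corollary}

\begin{remark}
These results are lower bounds. We do not claim that $\ell$ is the exact growth rate of $N_n$, we give no explicit threshold for $n$, and we prove nothing when $\psi_0(q)=0$.
\end{remark}

Our approach does not use Hill discriminants or pre-modular forms. We cut $E_\tau$ into two annuli, each containing one source. On each annulus we take as developing map a hypergeometric function labelled by an integer $m$. Gluing produces exact solutions, but on a torus that is not known in advance. As $n\to\infty$ with $m/n\to x$, this torus approaches a flat model. The central step is to show that the given $(E_\tau,p,-p)$ is such a model for \emph{every} $x\in(0,\ell)$, and that the models are non-degenerate. One difficulty remains: the hypergeometric piece ceases to exist whenever one of its exponents is an integer, and this happens on a set of spacing $1/n$ in the parameters. We therefore need the conformal structure up to an error $o(1/n)$. An exact cancellation in Stirling's formula provides this precision.

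Several ingredients are classical. The hypergeometric piece comes from the Pad\'e approximants of a power function, and the corresponding metric with three cone points is in \cite{Er}. Assembling spherical surfaces from simple pieces is the method of \cite{MP,EMP}. The flat models are Jenkins--Strebel differentials \cite{Strebel}, of the same kind as those governing the zeros of Heine--Stieltjes polynomials \cite{MR}.

The paper is arranged as follows. Section \ref{sec2} relates $\ell$ to $\psi_0$. The flat models are analysed in Section \ref{sec3}, and the hypergeometric piece in Section \ref{sec4}. Theorem \ref{thm2} is proved in Section \ref{sec5}, and Theorem \ref{thm1} and Corollary \ref{cor} in Section \ref{sec6}.

\section{Preliminaries: the Strebel differential}\label{sec2}

By uniqueness, $\varphi$ is even and $U_-=-U_+$. Let $\psi_S$ be the odd function equal to $\mp\log|\xi_\pm|$ on $U_\pm$ and to $0$ on the Strebel graph. It is harmonic across each edge that separates $U_+$ from $U_-$. On an edge with $U_\pm$ on both sides, $\Delta\psi_S$ equals $\pm2$ times arc length. Hence
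\begin{equation}\label{psiS}
\Delta\psi_S=2\pi(\delta_{-p}-\delta_p+\nu^+-\nu^-),
\end{equation}
where $\nu^\pm$ are mutually singular positive measures, each of mass $2\ell$. Note also that $\psi_0$ is the only odd solution of $\Delta\psi=2\pi(\delta_{-p}-\delta_p)$.

\begin{lemma}\label{lem-psi0}
We have $\ell>0$ if and only if $\psi_0(q)\ne0$. In this case $\{\psi_0\ge0\}$ is a closed annulus containing $p$. Its two boundary curves are non-contractible, and each is invariant under $z\mapsto-z$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $\psi_S=\psi_0$ by \eqref{psiS}. Since $\psi_S$ has no critical point in $U_\pm$, we get $\psi_0(q)=0$. Conversely, let $\psi_0(q)=0$. The set $\{\psi_0>0\}$ is connected by the maximum principle and contains no critical point. So it is a disc whose Green function with pole $p$ is a multiple of $\psi_0$. Then $\varphi=(2\partial_z\psi_0\,dz)^2$. As $\psi_0$ changes sign across every edge, $\ell=0$.

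Now let $\psi_0(q)\neq0$. Then $q\ne-q$, so both critical points are non-degenerate saddles, and exactly one lies in $\{\psi_0>0\}$. Thus $\{\psi_0\ge0\}$ is a disc with one band attached, that is, an annulus. The closure of its complement is also an annulus, so the boundary curves are non-contractible. They contain $E_\tau[2]$, and therefore cannot be interchanged by $z\mapsto-z$.
\end{proof}

From now on, when $\ell>0$, we choose the sign of $q$ so that $\psi_0(q)>0$.

\section{Analysis on the flat models}\label{sec3}

\subsection{The building block}
Let $a_1,a_2>0$ satisfy
\[
x\coloneqq\tfrac12(1-a_1-a_2)\ge0,
\]
and put
\[
R(w)\coloneqq a_2^2w^2+(1-a_1^2-a_2^2)w+a_1^2,\qquad D\coloneqq4\sqrt{x(1-x)(a_1+x)(a_2+x)}.
\]
The discriminant of $R$ is $D^2$, so $R$ has negative zeros $w_2\le w_1$. We call $I\coloneqq[w_2,w_1]$ the \emph{bar}. On $\widehat\C\setminus I$ define
\[
\omega\coloneqq\frac{\sqrt{R(w)}}{w(1-w)}\,dw,\qquad\sqrt{R(0)}=a_1,\qquad H(w)\coloneqq\re\int_{w_1}^w\omega.
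\]
The residues of $\omega$ at $0,\infty,1$ are $a_1,a_2,-1$, and its period around $I$ is $4\pi ix$. So $H$ is single-valued. The substitution $w\mapsto1/w$ interchanges the indices $1$ and $2$.

\begin{lemma}\label{lem-block}
\begin{itemize}
\item[(1).] The set $\{H>0\}$ is a disc containing $1$, on which $H=-\log|\xi_0|$ for a conformal map $\xi_0$ onto $\D$. The set $\{H<0\}$ is the union of two discs $D_1\ni0$ and $D_2\ni\infty$. On $D_i$ we have $H=a_i\log|\xi_i|$, where $\xi_i:D_i\to\D$ is conformal and $\xi_i(w_i)=-1$. On $\C\setminus\{0\}$ we have $\Delta H=2\pi(\mu-\delta_1)$, where $\mu$ is a positive measure on $I$ of mass $2x$.
\item[(2).] With $L(t)\coloneqq t\log t$ and $L(0)\coloneqq0$,
\begin{equation}\label{kappa}
a_1\log\xi_1'(0)=\kappa\coloneqq L(1-x)-L(x)+L(a_1+x)-L(a_2+x)-2L(a_1).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $\Phi=\int_{w_1}^w\omega$ is a Schwarz--Christoffel map. Following the real axis, one sees that it maps the upper half plane onto
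\[
\{-\pi a_1<\im\Phi<\pi(1-a_1)\}\setminus\{\re\Phi\le0,\ 0\le\im\Phi\le2\pi x\},
\]
and maps $I$ onto the segment $[0,2\pi ix]$. The assertions follow by reflection in the real axis.

(2) If $x=0$, then $\omega=d\log(w^{a_1}/(1-w))$ and $w_1=-a_1/a_2$, which gives \eqref{kappa} directly. Let $x>0$. We have
\[
\omega=\Bigl(\frac{a_1^2}{w}+\frac1{1-w}-a_2^2\Bigr)\frac{dw}{\sqrt R}.
\]
The three integrals are elementary. As $w\uparrow0$,
\begin{gather*}
\int_{w_1}^w\frac{a_1^2\,dt}{t\sqrt R}=a_1\log|w|+a_1\log\frac{D}{4a_1^2}+o(1),\\
\int_{w_1}^0\frac{dt}{(1-t)\sqrt R}=\log\frac{4(1-x)(a_1+x)}{D},\qquad
\int_{w_1}^0\frac{a_2^2\,dt}{\sqrt R}=a_2\log\frac{4(a_1+x)(a_2+x)}{D}.
\end{gather*}
Using $a_1+a_2=1-2x$ and the value of $D$, we obtain $H=a_1\log|w|+\kappa+o(1)$. Since $\xi_1'(0)>0$, this is \eqref{kappa}.
\end{proof}

The maps $\xi_i^{-1}$ depend real analytically on $(a_1,a_2)$ when $x>0$. They depend continuously on $(a_1,a_2)$ up to $x=0$, locally uniformly on $\D$. Indeed, their germs at $0$ do so by \eqref{kappa}, and normalized univalent functions form a compact family.

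\subsection{Gluing two blocks}
Let $\overline\cP$ be the set of all
\[
\bt=(a_1,a_2,h,\phi_1,\phi_2),\qquad a_i>0,\quad x\ge0,\quad h>0,\quad\phi_i\in\R/2\pi\Z,
\]
and let $\cP\subset\overline\cP$ be the five-dimensional manifold where $x>0$. Put $t_i\coloneqq e^{-2h/a_i+i\phi_i}$. Take two copies $\Omega^\pm$ of the annulus
\[
\{H\ge-h\}=\widehat\C\setminus\bigcup_{i=1}^2\bigl\{|\xi_i|<|t_i|^{1/2}\bigr\},
\]
and glue their boundaries by
\begin{equation}\label{glue}
\xi_i^+\xi_i^-=t_i,\qquad i=1,2.
\end{equation}
The result is a torus $X_\bt$, marked by the two copies of $w=1$. We denote the gluing curves by $C_1,C_2$. The curve $C_i$ is the core of the \emph{neck} $\{|t_i|<|\xi_i^+|<1\}$, an annulus of modulus $h/(\pi a_i)$.

Interchanging the two copies is a holomorphic involution with two fixed points on each $C_i$. Taking a fixed point as origin and choosing a basis of periods, we identify $X_\bt$ with some $(E_\tau,p,-p)$, where $p\in\Omega^+$ and the involution is $z\mapsto-z$. Making these choices continuously, we obtain locally defined maps
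\[
\Pi(\bt)\coloneqq(\tau,p)\in\mathbb H\times\C.
\]
Different branches differ by biholomorphic changes of $(\tau,p)$. The gluing data depend continuously on $\bt\in\overline\cP$ and real analytically on $\bt\in\cP$. Hence so do $\Pi$ and the uniformizing coordinate $z$. We write $\Pi_x$ for the restriction of $\Pi$ to a level set of $x$, on which $(a_1,h,\phi_1,\phi_2)$ are coordinates.

Define $\psi\coloneqq\pm(H+h)$ on $\Omega^\pm$. By \eqref{glue}, this odd function is harmonic across $C_1$ and $C_2$, and
\begin{equation}\label{psi}
\Delta\psi=2\pi(\delta_{-p}-\delta_p+\mu^+-\mu^-),
\end{equation}
where $\mu^\pm$ are the copies of $\mu$ on the two bars $I^\pm$. Moreover, $Q\coloneqq(2\partial_z\psi)^2$ is an elliptic function with leading terms $(z\mp p)^{-2}$, and $Q\,dz^2=\omega^2$ on $\Omega^\pm$. If $x>0$, the zeros of $Q$ are the four ends of the bars. If $x=0$, then $\psi=\psi_0$ and $I^+=\{q\}$.

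\begin{lemma}\label{lem-start}
If $\ell(\tau,p)>0$, then $(E_\tau,p,-p)\cong X_\bt$ for some $\bt\in\cP$.
\end{lemma}

\begin{proof}
We first find such a parameter with $x=0$. Let $h=\psi_0(q)$, and let $2\pi a_1,2\pi a_2$ be the fluxes of $\psi_0$ through the two curves of Lemma \ref{lem-psi0}. Then $a_1+a_2=1$. On the $i$-th component of $\{|\psi_0|<h\}$ there is a conformal coordinate $\xi_i$ with $a_i\log|\xi_i|=\psi_0-h$. Use these coordinates to attach two discs to $\{\psi_0\ge0\}$. We get a sphere on which $2\partial_z\psi_0\,dz$ extends with three simple poles, of residues $a_1,a_2,-1$. So this differential is $\omega$, and $\psi_0=H+h$. The other half of $E_\tau$ is the image of this one under $z\mapsto-z$. The product $\xi_i(z)\xi_i(-z)$ has constant modulus $e^{-2h/a_i}$, so it is constant. Thus $(\tau,p)=\Pi_0(\bt_0)$ for some $\bt_0$.

The map $\Pi_0$ is injective near $\bt_0$. Indeed, the construction above reads off all parameters from $\psi_0$, once the two curves are numbered. The numbering is fixed by the branch of $\Pi$, because $C_1$ and $C_2$, oriented as the boundary of $\Omega^+$, have opposite homology classes. Hence $\Pi_0$ has degree $\pm1$ at $(\tau,p)$ on a small four-dimensional ball about $\bt_0$. Since $\Pi_x\to\Pi_0$ uniformly on this ball, $\Pi_x$ takes the value $(\tau,p)$ for small $x>0$.
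\end{proof}

\subsection{Deformations with fixed conformal structure}

\begin{lemma}\label{lem-nd}
Let $\dot\bt\ne0$ be a tangent vector to $\cP$ with $d\Pi(\dot\bt)=0$. Then $\dot h\,\dot x<0$. In particular, $\Pi_x$ is a local diffeomorphism for every $x>0$.
\end{lemma}

\begin{proof}
Regard $\psi$ and $Q$ as functions of $z\in\C$ and of the parameters, and let a dot denote the derivative along $\dot\bt$ at fixed $z$. Since $\dot\tau=\dot p=0$, the function $\dot\psi$ is odd, doubly periodic, and harmonic away from the bars, including at $\pm p$.

Let $e$ be an end of $I^+$. Near $I^+$ we have $\psi=h+\re\int_e^z\sqrt Q\,dz$. The integrand vanishes at $e$, so
\[
\dot\psi=\dot h+\re\Xi,\qquad\Xi\coloneqq\int_e^z\frac{\dot Q}{2\sqrt Q}\,dz.
\]
The period of $d\Xi$ around $I^+$ is $4\pi i\dot x$. Both $\re\Xi$ and $d\Xi$ take opposite values on the two sides of $I^+$, so $\oint\re\Xi\;d\im\Xi=0$ on the contour running along both sides. The singularities of $d\Xi$ at the ends are of order $|z-e|^{-1/2}$ and contribute nothing. The bar $I^-$ gives the same boundary term by symmetry. Green's formula therefore yields
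\begin{equation}\label{energy}
\int_{E_\tau\setminus(I^+\cup I^-)}|\nabla\dot\psi|^2=-2\oint_{I^+}\dot\psi\;d\im\Xi=-8\pi\dot h\,\dot x.
\end{equation}

If $\dot h\dot x\ge0$, then $\nabla\dot\psi=0$ and so $\dot Q=0$. Then the integrals of $\sqrt Q\,dz$ over closed curves and between zeros of $Q$ are stationary. The integral over $C_i$ is $\pm2\pi ia_i$. The integral across the $i$-th neck, from $\xi_i^+=-1$ to $\xi_i^+=-t_i$, is $a_i\log t_i$. Hence $\dot a_i=\dot t_i=0$, that is, $\dot\bt=0$, a contradiction.
\end{proof}

The kernel of $d\Pi$ is thus a line at each point of $\cP$. It is spanned by a real analytic vector field $\mathcal V$ with $\mathcal Vx=1$ and $\mathcal Vh<0$. We now follow its integral curves.

\begin{theorem}\label{thm-curve}
Let $\ell=\ell(\tau,p)>0$. There is a real analytic curve $(0,\ell)\ni x\mapsto\bt(x)\in\cP$, parametrized by the coordinate $x$, such that $X_{\bt(x)}\cong(E_\tau,p,-p)$. As $x\to0$, it stays in a compact subset of $\overline\cP$.
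\end{theorem}

\begin{proof}
Let $\bt(x)$, $x_-<x<x_+$, be the maximal integral curve of $\mathcal V$ through the point given by Lemma \ref{lem-start}. Along it $\Pi$ is constant, so all the surfaces are identified with $(E_\tau,p,-p)$, continuously in $x$.

{\bf Step 1.} We show that $x_-=0$, and that $h\to0$ as $x\to x_+$.

The moduli of non-contractible annuli in $E_\tau$ are bounded. Applying this to the necks gives $h\le Ca_i$ for $i=1,2$. So any part of the curve on which $h$ is bounded away from $0$ is relatively compact in $\overline\cP$. Since $h$ decreases with $x$, this applies as $x\to x_-$, and maximality forces $x_-=0$. For the same reason, $h$ cannot have a positive limit as $x\to x_+$.

{\bf Step 2.} We show that $x_+\ge\ell$.

Take $x_k\to x_+$, and let $h_k,\psi_k,Q_k$ be the corresponding objects. By \eqref{psi}, the odd functions $\psi_k$ are bounded in $W^{1,1}(E_\tau)$. So $|Q_k|^{1/2}=|\nabla\psi_k|$ is bounded in $L^1$. The $Q_k$ lie in a fixed finite-dimensional space, so we may assume that $Q_k\to Q_\infty$.

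Let $g_k:\D\to\{\psi_k>h_k\}$ be the inverse of $\xi_0$, so that $g_k(0)=p$ and $\psi_k\circ g_k=h_k-\log|\xi|$. The images have bounded area, so we may assume that $g_k\to g$ locally uniformly. The limit is not constant. Indeed, the coordinates $\exp\int\sqrt{Q_k}\,dz$ converge on a fixed neighbourhood of $p$ free of zeros of $Q_k$, and $g_k(\D)$ is a round disc in this coordinate whose boundary contains a zero of $Q_k$. So $g_k(\D)$ contains a fixed neighbourhood of $p$.

By Hurwitz's theorem, $g$ is injective and $U\coloneqq g(\D)$ is disjoint from $-U$. Also $g^*(Q_\infty dz^2)=(d\xi/\xi)^2$. For $\rho<1$, the integral of $|Q_k|$ over the complement of $\pm g_k(\{|\xi|<\rho\})$ is at most $4\pi\log(1/\rho)+4\pi h_k$. Letting $k\to\infty$ and then $\rho\to1$, we see that $U\cup(-U)$ has full measure. By the uniqueness in Strebel's theorem, $Q_\infty dz^2=\varphi$, and $\psi_k\to\psi_S$ in $L^1$.

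Comparing \eqref{psiS} with \eqref{psi}, we find that $\mu_k^+-\mu_k^-\to\nu^+-\nu^-$ weakly. Total variation is lower semicontinuous, so $4\ell\le\lim4x_k=4x_+$.
\end{proof}

We write $A(x)$ for the component $a_1$ of $\bt(x)$. The arithmetic of $A$ will decide which labels $m$ give solutions.

\begin{lemma}\label{lem-slope}
Suppose that $A(x)=A_0+\varrho x$ is affine. Then $0<A_0<1$ and $\varrho\equiv\pm4Y(q)\pmod\Z$.
\end{lemma}

\begin{proof}
Along a sequence $x\to0$, the points $\bt(x)$ converge to a point of $\overline\cP$ with $x=0$. This gives $0<A_0<1$. We may also assume that the identifications with $E_\tau$ converge. Then $I^+$ shrinks to $q$, and $C_1,C_2$ converge to the zero set of $\psi_0$. So $Y$ vanishes on the homology class of $C_i$ for all $x$, and $Y$ has a single-valued branch on $\Omega^+$. We fix this branch by fixing $Y(p)$.

On $C_i$, the function $Y(z)+Y(-z)$ is a constant integer $2y_i$, independent of $x$ by continuity. Join a fixed point of the involution on $C_1$ to one on $C_2$ by a path in $\Omega^+$. This path and its image form a loop crossing $C_1$ once, so $y_1-y_2=\pm\frac12$.

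The measure $|\omega|$ on $C_i$ has mass $2\pi a_i$ and is invariant under the involution. So the mean of $Y$ over $C_i$ is $y_i$. Apply Green's formula on $\Omega^+$ to $\psi$ and the harmonic function $Y$. Since $\psi=0$ on $\partial\Omega^+$, we get
\[
Y(p)-\int Y\,d\mu^+=a_1y_1+a_2y_2=(1-2x)y_2\pm\tfrac12A(x).
\]
Along our sequence, the left-hand side is $Y(p)-2xY(q)+o(x)$. Comparing the coefficients of $x$ gives $\varrho=\pm4(Y(q)-y_2)$, and $4y_2\in\Z$.
\end{proof}

\section{On the hypergeometric developing map}\label{sec4}

Let $m\ge0$ be an integer with $2m<n$, and put
\begin{equation}\label{scal}
\lambda\coloneqq n+1,\qquad x=x_m\coloneqq\frac{m+\frac12}{\lambda},\qquad\alpha_i\coloneqq\lambda a_i,
\end{equation}
where $a_1+a_2=1-2x$ as before. Then $\alpha_1+\alpha_2=n-2m$. Assume that $\alpha_1\notin\Z$. Consider the set of $n+2$ exponents
\[
S\coloneqq\{0,1,\dots,n-m\}\cup\{\alpha_1,\alpha_1+1,\dots,\alpha_1+m\},
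\]
and define
\[
c_\sigma\coloneqq\prod_{\sigma'\in S\setminus\{\sigma\}}\frac1{\sigma-\sigma'},\qquad
F(w)\coloneqq-\frac{\sum_{k=0}^mc_{\alpha_1+k}\,w^{\alpha_1+k}}{\sum_{k=0}^{n-m}c_k\,w^k}.
\]
Analytic continuation multiplies $F$ by powers of $e^{2\pi i\alpha_1}$. Replacing $S$ by $n-m-S$ shows that $F(1/w)$ is the same function with $\alpha_1$ and $\alpha_2$ interchanged.

\begin{lemma}\label{lem-F}
The map $F$ is locally univalent on $\C\setminus\{0,1\}$ and has local degree $n+1$ at $w=1$. Its Schwarzian derivative is
\begin{equation}\label{schw}
\{F;w\}=\frac{w^2-w+1-\lambda^2R(w)}{2w^2(1-w)^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lagrange interpolation, $\sum_{\sigma\in S}c_\sigma\sigma^k=0$ for $0\le k\le n$. So $\sum_\sigma c_\sigma w^\sigma$, a linear combination of the numerator and the denominator of $F$, vanishes to order at least $n+1$ at $w=1$. The Wronskian of the numerator and the denominator is $w^{\alpha_1-1}$ times a polynomial of degree at most $n$, which is non-zero at $0$. It is therefore a non-zero multiple of $w^{\alpha_1-1}(w-1)^n$. This proves the first assertion.

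Near $0$ and $\infty$, $F$ is $w^{\alpha_1}$ and $w^{-\alpha_2}$ respectively, times a non-vanishing holomorphic function. So $\{F;w\}\,dw^2$ has only three poles, all at most double. Their leading coefficients at $0,1,\infty$ are $\frac12(1-\alpha_1^2)$, $\frac12(1-\lambda^2)$ and $\frac12(1-\alpha_2^2)$. These data determine it, and they agree with \eqref{schw}.
\end{proof}

The next lemma shows that $F$ is an exact power of a coordinate very close to $\xi_i$. It is essential that the same constant appears for $i=1$ and $i=2$.

\begin{lemma}\label{lem-asym}
Fix $\rho<1$ and a compact subset of $\{a_1,a_2,x>0\}$. Suppose that $(a_1,a_2)$ lies in this set, that $n$ is large, and that
\begin{equation}\label{nonres}
\dist(\alpha_1,\Z)\ge\tfrac12n^{-1/3}.
\end{equation}
Then on $\{|\xi_i|\le\rho\}$, $i=1,2$, there are holomorphic functions
\[
\tilde\xi_i=\xi_i\bigl(1+O(n^{-5/3})\bigr),
\]
depending continuously on $a_1$, such that each branch of $F$ satisfies
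\[
2|\sin\pi\alpha_1|\,F=\gamma_i\,\tilde\xi_i^{\,\alpha_i},\qquad|\gamma_i|=1.
\]
The implied constant depends only on $\rho$ and the compact set.
\end{lemma}

\begin{proof}
Since $|\sin\pi\alpha_1|=|\sin\pi\alpha_2|$, the symmetry $w\mapsto1/w$ reduces the proof to $i=1$. Write $\xi=\xi_1$ and $\alpha=\alpha_1$.

{\bf Step 1.} We compare $F$ with $\xi^\alpha$.

Let $s=\log\xi$, so that $\omega=a_1ds$. By \eqref{schw} and the chain rule for the Schwarzian derivative,
\[
\{F;s\}=-\frac{\alpha^2}2-2V(\xi),\qquad
-2V=\frac{w^2-w+1}{2w^2(1-w)^2}\Bigl(\frac{dw}{ds}\Bigr)^2+\{w;s\}.
\]
The function $V$ is holomorphic in $\D$ and vanishes at $0$. It depends continuously on $(a_1,a_2)$ and does not otherwise involve $n$. Thus $F$ is a ratio of two solutions of $y_{ss}=(\frac14\alpha^2+V)y$.

We look for solutions $y_\pm=\xi^{\pm\alpha/2}g_\pm(\xi)$ with $g_\pm(0)=1$. If $[\,\cdot\,]_k$ denotes the $k$-th Taylor coefficient, the equation becomes
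\[
k(k\pm\alpha)[g_\pm]_k=[Vg_\pm]_k,\qquad k\ge1.
\]
Considering $k\le\alpha/2$ and $k>\alpha/2$ separately, we get from \eqref{nonres}
\[
|k(k\pm\alpha)|\ge\tfrac12\alpha\dist(\alpha,\Z)\ge cn^{2/3}.
\]
In the Banach algebra with norm $\|g\|=\sum_k|[g]_k|\rho^k$, the recursion is therefore solved by a Neumann series, and $\|g_\pm-1\|=O(n^{-2/3})$.

Now $F$ is a M\"obius transform of $y_+/y_-$. Both functions vanish at $\xi=0$ and have the multiplier $e^{2\pi i\alpha}\ne1$. Hence
\begin{equation}\label{FC}
F=C\,\xi^\alpha g_+/g_-
\end{equation}
for a constant $C$.

{\bf Step 2.} We compute $|C|$.

Letting $w\to0$ and using \eqref{kappa}, we get $|C|=e^{-\lambda\kappa}|c_\alpha/c_0|$. By the definition of $c_\sigma$ and the reflection formula,
\[
\frac1{|c_0|}=\frac{(n-m)!\,\Gamma(\alpha+m+1)}{\Gamma(\alpha)},\qquad
\frac1{|c_\alpha|}=m!\,\Gamma(\alpha+1)\,\Gamma(\alpha_2+m+1)\,\frac{|\sin\pi\alpha|}\pi.
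\]
In the notation \eqref{scal}, this gives
\[
\Bigl|\frac{c_\alpha}{c_0}\Bigr|=\frac\pi{|\sin\pi\alpha|}\cdot
\frac{\Gamma(\lambda(1-x)+\frac12)\,\Gamma(\lambda(a_1+x)+\frac12)}
{\Gamma(\lambda x+\frac12)\,\Gamma(\lambda(a_2+x)+\frac12)\,\Gamma(\lambda a_1)\,\Gamma(\lambda a_1+1)}.
\]
We use Stirling's formula in the forms
\[
\Gamma(t+\tfrac12)=\sqrt{2\pi}\,(t/e)^t(1+O(t^{-1})),\qquad
\Gamma(t)\Gamma(t+1)=2\pi\,(t/e)^{2t}(1+O(t^{-1})).
\]
The powers of $\lambda/e$ cancel, because $1-2x-a_1-a_2=0$. The remaining exponential factor is exactly $e^{\lambda\kappa}$. Therefore
\begin{equation}\label{C}
2|\sin\pi\alpha|\,|C|=1+O(n^{-1}).
\end{equation}

Finally, put $\tilde\xi_1\coloneqq\xi\,\bigl(2|\sin\pi\alpha|\,|C|\,g_+/g_-\bigr)^{1/\alpha}$. The base of the power is $1+O(n^{-2/3})$, and $\alpha\ge cn$. So the lemma follows from \eqref{FC}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

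Throughout this section $\psi_0(q)\ne0$, so that $\ell>0$ by Lemma \ref{lem-psi0}. Let $\bt(x)$ be the curve of Theorem \ref{thm-curve}, and fix a compact interval $K\subset(0,\ell)$. An integer $m$ with $x_m\in K$ is called \emph{good} for $n$ if
\begin{equation}\label{good}
\dist\bigl(\lambda A(x_m),\Z\bigr)\ge n^{-1/3},
\end{equation}
and \emph{bad} otherwise.

\begin{theorem}\label{thm-glue}
If $n$ is sufficiently large, every good $m$ gives an even solution of \eqref{main} on the prescribed $(E_\tau,p,-p)$. Different values of $m$ give different solutions.
\end{theorem}

\begin{proof}
All constants below depend only on $\tau$, $p$ and $K$. Let $m$ be good. In the level set $\{x=x_m\}$, with coordinates $(a_1,h,\phi_1,\phi_2)$, let $B$ be the closed ball with centre $\bt(x_m)$ and radius $n^{-1/3}/(2\lambda)$. Then \eqref{nonres} holds on $B$. For large $n$, all these balls lie in a fixed compact subset of $\cP$. So we can fix $\rho_0<\rho_1<\rho<1$ such that $|t_i|^{1/2}<\rho_0$ on all of them, and apply Lemma \ref{lem-asym} with this $\rho$. By Cauchy's estimates, $\tilde\xi_i$ is a conformal coordinate on a disc slightly larger than $\{|\xi_i|\le\rho_1\}$.

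{\bf Step 1.} We construct an even solution on a torus $\widetilde X_\bt$, for every $\bt\in B$.

Define $\widetilde X_\bt$ exactly as $X_\bt$, but with $\tilde\xi_i$ in place of $\xi_i$. We keep the name $C_i$ for the gluing curves. On each of the two annuli consider
\[
f^\pm\coloneqq2|\sin\pi\alpha_1|\,e^{\lambda h}F.
\]
Near $C_i$, the function $f^\pm$ is a unimodular constant times $e^{\lambda h}(\tilde\xi_i^\pm)^{\alpha_i}$. Since $\tilde\xi_i^+\tilde\xi_i^-=t_i$ and $|t_i|^{\alpha_i}=e^{-2\lambda h}$, we have $|f^\pm|=1$ on $C_i$, and $f^+f^-$ is a unimodular constant there.

Hence $f^+$ continues across $C_1$ and $C_2$ as a unimodular multiple of $1/f^-$. We obtain a meromorphic function $f$ on the universal cover of $\widetilde X_\bt$, with unimodular multipliers. By Lemma \ref{lem-F}, it has local degree $n+1$ at the two marked points and is locally univalent elsewhere. So \eqref{family} defines a family of solutions of \eqref{main} on $\widetilde X_\bt$. The involution interchanges $f^+$ and $f^-$, so $f(z)f(-z)$ is a unimodular constant. Therefore $u_1$ is even.

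{\bf Step 2.} We choose $\bt\in B$ with $\widetilde X_\bt\cong(E_\tau,p,-p)$.

Take the branch of $\Pi$ with $\Pi(\bt(x_m))=(\tau,p)$, and let $\widetilde\Pi(\bt)$ be the corresponding moduli of $\widetilde X_\bt$. This is a continuous map on $B$.

On each annulus, use a fixed cut-off function to interpolate between $\tilde\xi_i^{-1}\circ\xi_i$ on $\{|\xi_i|\le\rho_0\}$ and the identity outside $\{|\xi_i|<\rho_1\}$. This gives a quasiconformal map $X_\bt\to\widetilde X_\bt$ that preserves the marked points and commutes with the involutions. By Lemma \ref{l-dummy-free} below the estimate is uniform: its dilatation is $1+O(n^{-5/3})$. The Teichm\"uller metric is locally comparable to the Euclidean metric in $(\tau,p)$, so
\[
|\widetilde\Pi-\Pi_{x_m}|\le Cn^{-5/3}\quad\text{on }B.
\]
On the other hand, by Lemma \ref{lem-nd} and the compactness of $K$, the map $\Pi_{x_m}$ is a diffeomorphism on $B$, and
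\[
|\Pi_{x_m}-(\tau,p)|\ge cn^{-4/3}\quad\text{on }\partial B.
\]
For large $n$, the map $\widetilde\Pi$ therefore has degree $\pm1$ at $(\tau,p)$. So it takes this value in $B$.

{\bf Step 3.} We recover $m$ from the solution.

The construction gives
\begin{equation}\label{length}
\int_{C_1\cup C_2}\Bigl|\frac{df}f\Bigr|=2\pi(\alpha_1+\alpha_2)=2\pi(n-2m).
\end{equation}
The solution $u_1$ determines $f$ up to a rotation of the sphere. The multiplier of $f$ along $C_1$ is different from $1$, so the monodromy determines the axis $\{0,\infty\}$. Thus $u_1$ determines $|f|$ up to inversion, and hence it determines $|df/f|$ and the set $\{|f|=1\}$. It suffices to show that $C_1$ and $C_2$ are the only components of this set that are non-contractible closed curves avoiding $\pm p$.

Suppose that there is a third one. The three curves cut $E_\tau$ into three annuli, one of which contains neither $p$ nor $-p$. On the closure of that annulus, $f'/f$ has no zeros. Along each boundary curve, $df/f$ is purely imaginary, and the tangent has winding number zero. So $f'/f$ has winding number zero there too. By the argument principle, $f'/f$ has no poles in the annulus. Then $\log|f|$ is harmonic with zero boundary values, so $f$ is constant. This contradiction shows that $u_1$ determines $m$ through \eqref{length}.
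\end{proof}

\begin{remark}\label{l-dummy-free}
The uniformity in Step 2 is that of Lemma \ref{lem-asym}, because all parameters lie in one compact subset of $\cP$. Note also that the solutions just found have $|f(p)|=2|\sin\pi\alpha_1|e^{\lambda h}$, which is exponentially large. For $p\in E_\tau[2]$, the relation $|f(z)f(-z)|=1$ forces $|f(p)|=1$. So these solutions have no counterpart in the setting of Theorem \ref{thmA}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are $|K|n+O(1)$ integers $m$ with $x_m\in K$. By Theorem \ref{thm-glue}, we only have to count the bad ones. For fixed $j$,
\[
\lambda A(x_{m+j})-\lambda A(x_m)=jA'(x_m)+O(n^{-1}).
\]
So if $m$ and $m+j$ are both bad, then
\begin{equation}\label{pair}
\dist\bigl(jA'(x_m),\Z\bigr)=O(n^{-1/3}).
\end{equation}
There are two cases.

\textbf{Case 1.} $A$ is not affine. Fix an integer $M\ge2$. Since $A'$ is analytic and non-constant, only finitely many $x\in K$ satisfy $jA'(x)\in\Z$ for some $1\le j<M$. So \eqref{pair} holds with such a $j$ for only $o(n)$ values of $m$. The other bad integers are at mutual distance at least $M$. Hence there are at most $|K|n/M+o(n)$ bad integers. As $M$ is arbitrary, $N_n\ge|K|n-o(n)$.

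\textbf{Case 2.} $A(x)=A_0+\varrho x$. By Lemma \ref{lem-slope}, $\varrho$ has order $d$ in $\R/\Z$. So for each fixed $j$ with $1\le j<d$, the relation \eqref{pair} fails for large $n$. The same count gives
\[
N_n\ge(1-1/d)|K|n-o(n).
\]
Moreover, $\lambda A(x_m)=\lambda A_0+\varrho(m+\frac12)$ increases by $A_0\in(0,1)$ when $n$ is replaced by $n+1$. So for large $n$, no $m$ is bad for both $n$ and $n+1$. Hence $N_n+N_{n+1}\ge|K|n-O(1)$.

In both cases, letting $K$ exhaust $(0,\ell)$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

We use two finiteness results: $G$ has at most five critical points \cite{LW}, and $G(z-q)+G(z+q)$ has at most ten critical points when $q\notin E_\tau[2]$ \cite{CFL1}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\tau$, and let $\mathcal E_\tau$ be as in the introduction. Its complement is open. Indeed, $\pm q$ depends continuously on $p$, and the homology class of $\{\psi_0=0\}$ is locally constant where $\psi_0(q)\ne0$. By Theorem \ref{thm2}, it remains to show that the sets $\{\psi_0(q)=0\}$ and $\{d<\infty\}$ have measure zero.

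The point $q$ is defined by $\nabla G(q-p)=\nabla G(q+p)$. Since $\nabla G$ is odd, this says that $p$ is a critical point of $G(z-q)+G(z+q)$. So the map $p\mapsto\pm q$ has finite fibres. In particular, $q\notin E_\tau[2]$ for all but finitely many $p$. Near any of the remaining points, $q$ is a real analytic function of $p$.

By the constant rank theorem, the Jacobian of $p\mapsto q$ cannot vanish on an open set. Being analytic, it is non-zero almost everywhere. Hence preimages of null sets are null. If $d<\infty$, then $q$ lies on one of the countably many lines on which some admissible function $Y$ takes a rational value. So $\{d<\infty\}$ is null.

Finally, $q$ is a critical point of $\psi_0$, so the gradient of the function $p\mapsto G(q-p)-G(q+p)$ is
\[
-\nabla G(q-p)-\nabla G(q+p)=-2\nabla G(q+p).
\]
It vanishes only if both $q+p$ and $q-p$ are critical points of $G$. This leaves finitely many $p$. So $\{\psi_0(q)=0\}$ consists of analytic arcs and finitely many points, and it is null.
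\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After translating by a half period, changing the sign of $p$ and, if necessary, replacing $\tau$ by $-1/\tau$, we may assume that $p\in(0,\frac14)$; see \cite[Section 6]{CS}. Then $\psi_0(-\bar z)=-\psi_0(z)$, so $\psi_0$ vanishes on the lines $\re z\in\frac12\Z$. By the maximum principle and Hopf's lemma, $\psi_0>0$ for $0<\re z<\frac12$, and these lines contain no critical point. So $\psi_0(q)\ne0$ and $Y=\pm\re z$.

On the strip $0<\re z<\frac14$, the function $\psi_0(z)-\psi_0(\frac12-\bar z)$ is superharmonic with a pole at $p$, and it is non-negative on the boundary. So it is positive. It vanishes on $\re z=\frac14$, and Hopf's lemma shows that $\psi_0$ has no critical point on that line. Hence $4Y(q)\notin\Z$, that is, $d\ge2$, and Theorem \ref{thm2} applies.
\end{proof}

\end{document}
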